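# A short proof of the uniqueness of Huber means on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the uniqueness theorem of Lee and Jung (2024) for Huber means on Riemannian manifolds. Given two candidate means, we take their midpoint and move it an explicit distance toward the center of a ball containing the data. One linear inequality between cosines of distances shows that this lowers the expected loss. The argument includes the Fréchet mean, so Afsari's uniqueness theorem for that mean is proved along the way, without index theory or Kendall's convex function. The Huber part of the theorem is obtained in full, and its larger support radius is extended to smaller cutoffs. The pseudo-Huber part is false as stated, and we prove a corrected version. On the unit sphere, uniqueness holds for every distribution in an open hemisphere exactly when $c\ge\pi/2$ for the Huber loss, and exactly when $c\ge\sqrt3$ for the pseudo-Huber loss.

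## 1 Introduction

A robust summary of location is useful only if it singles out one point. Lee and Jung (2024) carried the loss of Huber (1964) over to manifold-valued data, and obtained a family of means running from the geometric median to the Fréchet mean. Their Theorem 2 gives conditions under which these means are unique. Their unbiasedness result rests on it, and their central limit theorem and breakdown analysis assume its conclusion. That theorem is the subject of this article.

The difficulty is that the expected loss need not be geodesically convex on the ball containing the data. Our way around this is easiest to see on the unit sphere. Let the data lie in the open hemisphere with pole $p_0$, and let $m_1\ne m_2$ be unit vectors. The midpoint of their chord lies inside the sphere, so
$$w=\tfrac12(m_1+m_2)+t\,p_0$$
is a unit vector for some $t>0$. Every data point $x$ then satisfies
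$$x^Tw>\tfrac12(x^Tm_1+x^Tm_2).$$
If the loss is a convex, strictly decreasing function of $x^Tm$, then $m_1$ and $m_2$ cannot both be minimizers.

We show that the same inequality holds on a general manifold after rescaling. This settles large cutoffs. The same construction confines the minimizers to the ball, and the remaining cutoffs then follow from the equality case of one midpoint inequality. The expected loss is never differentiated.

The argument also identifies the losses for which a hemisphere is enough. The pseudo-Huber loss with a small cutoff is not among them, so Theorem 2(b) of Lee and Jung (2024) cannot be proved as stated. We give a counterexample and the exact threshold.

### 1.1 Related work

Uniqueness by convexity on small balls goes back to Karcher (1977). See Yang (2010) for medians, and Schötz (2025) for Huber-type losses on Hadamard spaces. The convexity step in our Proposition 2 is this classical argument.

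For the Fréchet mean on large balls, there are two established approaches.

- Afsari (2011) confines the minimizers by a reflection, shows that every critical point has a positive definite Hessian, and applies the Poincaré–Hopf theorem. Lee and Jung (2024) quote his theorem for large cutoffs and his reflection estimate for the other cutoffs. Lee and Jung (2025) follow the same route for more general losses.
- Kendall (1990) and Yokota (2016) use an auxiliary convex function of two points. Boukhateb, Brunel and Stromme (2026) give a more geometric version of Yokota's proof, and Schötz (2026) develops it into a sharp variance inequality. These last two works give quantitative bounds in singular spaces, which we do not attempt.

The closest antecedent of our construction is Lytchak and Petrunin (2020, Appendix B). To build short retractions of CAT(1) spaces, they move points of the Euclidean cone along parallel rays until the unit sphere is reached. They also point out that their retractions bear on the uniqueness of centers of mass. Our point $w$ results from this motion applied to a chord midpoint, and the case $\lambda=1$ of Lemma 2 is Afsari's reflection. Lemma 1 is the standard cosine comparison, with distances truncated as in the cone metric (Bridson and Haefliger, 1999).

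What we add is the linear inequality satisfied by $w$, and the observation that it gives uniqueness directly. No cone or Lipschitz estimate is needed.

## 2 Huber losses and their minimizers

### 2.1 Setup and notation

Let $M$ be a complete, connected Riemannian manifold without boundary. Write $d$ for its distance, $r_{\rm inj}$ for its injectivity radius, and $\Delta<\infty$ for the supremum of its sectional curvatures. We read $1/\sqrt\Delta$ as $\infty$ when $\Delta\le0$, and put
$$
r_1=\tfrac12\min\Big\{\frac{\pi}{2\sqrt\Delta},\,r_{\rm inj}\Big\},\qquad
r_2=\tfrac12\min\Big\{\frac{\pi}{\sqrt\Delta},\,r_{\rm inj}\Big\}.
$$
Open balls are denoted by $B_r(p)$, with $B_\infty(p)=M$. All geodesics have unit speed.

Apart from the Hopf–Rinow theorem, we use one geometric fact: the Hessian comparison theorem, together with the Gauss lemma (Petersen, 2006, Chapters 5 and 6).

**(H)** Let $\kappa\ge\max\{\Delta,0\}$, let $\gamma$ be a geodesic, and put $u(t)=d(x,\gamma(t))$. Wherever $0<u<\min\{\pi/\sqrt\kappa,r_{\rm inj}\}$, the function $u$ is smooth and
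$$u''\ge\sqrt\kappa\cot(\sqrt\kappa\,u)\,(1-u'^2).$$
The coefficient is read as $1/u$ if $\kappa=0$. Moreover, $u'$ is the cosine of the angle between $\gamma$ and the minimizing geodesic arriving from $x$.

### 2.2 Huber means

For $0<c<\infty$, the Huber and pseudo-Huber losses are
$$
\rho_c(t)=\begin{cases}t^2,&t\le c,\\ 2ct-c^2,&t>c,\end{cases}
\qquad
\tilde\rho_c(t)=2c^2\big(\sqrt{1+t^2/c^2}-1\big).
$$
We also set $\rho_0(t)=t$ and $\rho_\infty(t)=t^2$. All these losses are continuous, convex and strictly increasing on $[0,\infty)$.

Given a loss $\rho$ and an $M$-valued random variable $X$ with law $P_X$, let
$$F(m)=\int\rho\{d(X,m)\}\,dP,\qquad E=\operatorname*{argmin}_{m\in M}F(m).$$
The elements of $E$ are the *Huber means* if $\rho=\rho_c$, and the *pseudo-Huber means* if $\rho=\tilde\rho_c$. Sample means correspond to empirical distributions, so they are covered by everything below.

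## 3 Theoretical properties

All proofs are in the Appendix.

### 3.1 Existence and uniqueness

The assumptions are those of Lee and Jung (2024).

**(A1)** $F$ is finite at some point.

**(A2)** The support of $P_X$ lies in a ball $B_{r_0}(p_0)$, where $r_0=r_1$ if $c<\pi/\sqrt\Delta$, and $r_0=r_2$ otherwise.

**Theorem 1 (Existence).** *For each loss in Section 2.2, (A1) implies that $E$ is nonempty.*

**Theorem 2 (Uniqueness).**

*(a) Let $\rho=\rho_c$ with $c\in[0,\infty]$, and assume (A1) and (A2). The Huber mean is unique under either of the following conditions.*

- *(i) $P_X$ is not concentrated on a single geodesic.*
- *(ii) $P_X$ is concentrated on a single geodesic, and $P(d(X,m_0)\le c+\epsilon)>0$ for all $m_0\in E$ and all $\epsilon>0$.*

*(b) Let $\rho=\tilde\rho_c$ with $c\in(0,\infty)$, and assume (A1). The pseudo-Huber mean is unique if the support of $P_X$ lies in an open ball of radius $r_1$. The radius may be enlarged to $r_2$ if $c\ge2\sqrt3\,r_2/\pi$.*

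Part (a) is Theorem 2(a) of Lee and Jung (2024). Their Part (b) asserts the radius $r_2$ for every $c$. Our Part (b) confirms this when $r_1=r_2$, which includes all manifolds with $\Delta\le0$, and also whenever $c\ge\sqrt3/\sqrt\Delta$. Section 3.2 shows that the restriction on $c$ is necessary.

Theorem 2 follows from two propositions.

**Proposition 1 (Large balls).** *Suppose $P(X\in B_r(p_0))=1$ for a finite $r\le r_2$. Let $\rho$ be continuous and strictly increasing, and suppose that $v\mapsto\rho\big(\tfrac{2r}{\pi}\arccos v\big)$ is convex on $[-1,1]$. Then $F$ has at most one minimizer. This applies to $\rho_c$ if $c\ge r$, and to $\tilde\rho_c$ if $c\ge2\sqrt3\,r/\pi$.*

Thus, for $\Delta>0$, the Huber mean is unique on balls of radius $r_2$ as soon as $c\ge\pi/(2\sqrt\Delta)$. This is half the cutoff required in (A2).

**Proposition 2 (Small balls).** *Suppose $P(X\in B_r(p_0))=1$ for some $r\le r_1$, possibly infinite. Let $\rho$ be a loss from Section 2.2, and assume (A1). If $E$ contains two points at distance $\ell>0$, then there are a geodesic $\gamma$ and a point $z\in E$ such that, almost surely, $X$ lies on $\gamma$ and $\rho$ is affine on the interval*
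$$[\,d(X,z)-\ell/2,\ d(X,z)+\ell/2\,]\subset[0,\infty).$$

### 3.2 Sharpness on the sphere

On the unit sphere $S^2$, a ball of radius $r_2=\pi/2$ is an open hemisphere. The following example adapts the three-point configuration of Afsari (2011, Remark 2.4).

**Example 1.** Take $\rho=\tilde\rho_{1/2}$, and put equal masses at three equally spaced points of latitude $\eta>0$. By rotational symmetry, a unique minimizer would be a pole. As $\eta\to0$, the value of $F$ at either pole tends to
$$\tfrac12\big(\sqrt{1+\pi^2}-1\big)>1.14,$$
while its value at a data point tends to
$$\tfrac13\big(\sqrt{1+16\pi^2/9}-1\big)<1.11.$$
Hence the pseudo-Huber mean is not unique for small $\eta>0$.

This contradicts Theorem 2(b) of Lee and Jung (2024). The proof given there uses convexity of $d^2(x,\cdot)$ throughout the ball, which fails on $S^2$ at distances beyond $\pi/2$. In fact, on the sphere the condition in Proposition 1 is necessary.

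**Theorem 3 (Sharpness).** *Let $M=S^2$, and let $\rho$ be continuous and strictly increasing. Then $F$ has a unique minimizer for every distribution supported in an open hemisphere if and only if $\rho\circ\arccos$ is convex on $[-1,1]$. For $\rho_c$ this means $c\ge\pi/2$, and for $\tilde\rho_c$ it means $c\ge\sqrt3$.*

## 4 Discussion

On large balls, uniqueness comes from convexity of the loss as a function of the cosine of the distance. For cutoffs below the thresholds of Theorem 3, the radius $r_1$ is sufficient, but we have not determined the largest admissible radius.

We do not treat the asymptotic or breakdown results of Lee and Jung (2024). Their central limit theorem needs separate attention at the cut locus. On the circle with $c=\infty$, a continuous density with value $f\in(0,1/(2\pi))$ at the antipode of the mean multiplies the limiting variance by $(1-2\pi f)^{-2}$ (Hotz and Huckemann, 2015). The expected Hessian does not account for this factor.

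## Appendix A. Auxiliary lemmas

Given a finite $r\le r_2$, multiply all distances by $\pi/(2r)$. We call the result the *normalized metric*. In it,
$$
\Delta\le1,\qquad r_{\rm inj}\ge\pi,\qquad\text{and } B_r(p_0)\text{ becomes }B:=B_{\pi/2}(p_0).
$$
Lemmas 1 and 2 are stated in this metric, with the notation
$$\langle x,y\rangle=\cos\min\{d(x,y),\pi\}.$$
Note that $x\in B$ if and only if $\langle x,p_0\rangle>0$.

**Lemma 1.** *Let $\gamma:[0,L]\to M$ be a geodesic with $0<L<\pi$. For all $x\in M$ and $s\in[0,L]$,*
$$
\langle x,\gamma(s)\rangle\ \ge\ \frac{\sin(L-s)}{\sin L}\,\langle x,\gamma(0)\rangle+\frac{\sin s}{\sin L}\,\langle x,\gamma(L)\rangle. \tag{1}
$$

*Proof.* Call the left side $f(s)$ and the right side $g(s)$, and put $u(s)=d(x,\gamma(s))$.

If $u(s)\ge\pi$, the triangle inequality gives $f(0)\le-\cos s$ and $f(L)\le-\cos(L-s)$. Hence $g(s)\le-1=f(s)$.

If $0<u(s)<\pi$, then (H) with $\kappa=1$ gives
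$$f''=-u'^2\cos u-u''\sin u\le-\cos u=-f.$$
If $u(s)=0$, then $f(t)=\cos(t-s)$ near $s$, so $f''=-f$.

Since $g''=-g$, the continuous function $h=g-f$ is smooth and satisfies $h''\ge-h$ wherever it is positive. It vanishes at $0$ and $L$. Choose $\omega>1$ with $\omega L<\pi$, and let $\varphi(s)=\cos\{\omega(s-L/2)\}$, which is positive on $[0,L]$. If $h/\varphi$ had a positive maximum $\mu$, then $h-\mu\varphi$ would have an interior maximum equal to $0$. At that point
$$h''\le\mu\varphi''=-\omega^2h<-h,$$
a contradiction. Thus $h\le0$. ∎

**Lemma 2.** *Let $z\in M$ and $0<\lambda\le1$. Suppose that $\lambda<1$ or $d(p_0,z)>\pi/2$. Then there is $w\in M$ such that*
$$\langle x,w\rangle>\lambda\langle x,z\rangle\qquad\text{for all }x\in B.$$

*Proof.* Put $L=d(p_0,z)$. If $L=0$, then $\lambda<1$, and $w=p_0$ works. If $L\ge\pi$, then $\langle x,z\rangle<0$ on $B$, and again $w=p_0$ works.

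Otherwise, let $\gamma$ be a minimizing geodesic from $p_0$ to $z$, and set
$$s=\arcsin(\lambda\sin L),\qquad w=\gamma(s).$$
Either hypothesis gives $0<s<L$. By (1), for $x\in B$,
$$\langle x,w\rangle\ge\frac{\sin(L-s)}{\sin L}\langle x,p_0\rangle+\lambda\langle x,z\rangle>\lambda\langle x,z\rangle.\qquad∎$$

**Lemma 3.** *The function $\rho_c\circ\arccos$ is convex on $[-1,1]$ if and only if $c\ge\pi/2$. The function $\tilde\rho_c\circ\arccos$ is convex on $[-1,1]$ if and only if $c\ge\sqrt3$.*

*Proof.* The derivative of $\rho\circ\arccos$ at $\cos t$ is $-\rho'(t)/\sin t$. So convexity means that $\rho'(t)/\sin t$ is nondecreasing on $(0,\pi)$.

For $\rho_c$, this ratio is a positive multiple of $t/\sin t$ for $t<c$, and of $1/\sin t$ for $t>c$. The first function increases on $(0,\pi)$. The second decreases up to $\pi/2$ and increases afterwards. This proves the first claim.

For $\tilde\rho_c$, the logarithmic derivative of the ratio is
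$$\Big(\frac1t-\cot t\Big)-\frac{t}{c^2+t^2}.$$
The bracket equals $\sum_{k\ge1}2t/(k^2\pi^2-t^2)$. It is therefore at least $t/3$, and equals $t/3+O(t^3)$ near $0$. The whole expression is thus nonnegative if $c^2\ge3$, and negative near $0$ if $c^2<3$. ∎

## Appendix B. Proofs for Section 3.1

### B.1 Proof of Theorem 1

Let $F(p)<\infty$. The triangle inequality and the convexity of $\rho$ give
$$2\rho\{d(p,m)/2\}\le F(p)+F(m).$$
Since $\rho(t)\to\infty$, the set $\{F\le F(p)\}$ is bounded. By Fatou's lemma $F$ is lower semicontinuous, so this set is compact and $F$ attains its minimum on it. ∎

### B.2 Proof of Proposition 1

Pass to the normalized metric and rescale the argument of $\rho$ accordingly. Then $\psi=\rho\circ\arccos$ is convex and strictly decreasing. Also, $F$ is finite because $X$ is bounded.

Suppose $m_1,m_2\in E$ are at distance $\ell>0$. We claim that some $w\in M$ satisfies
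$$
\langle x,w\rangle>\tfrac12\big(\langle x,m_1\rangle+\langle x,m_2\rangle\big)\qquad\text{for all }x\in B. \tag{2}
$$
If $\ell\ge\pi$, then $d(x,m_1)+d(x,m_2)\ge\pi$. The right side of (2) is then nonpositive, and $w=p_0$ works. If $\ell<\pi$, let $z$ be the midpoint of a minimizing geodesic from $m_1$ to $m_2$. By (1), the right side is at most $\cos(\ell/2)\langle x,z\rangle$, and Lemma 2 with $\lambda=\cos(\ell/2)$ supplies $w$.

By (2), $\langle x,w\rangle>-1$, so $d(x,w)<\pi$ for $x\in B$. Therefore
$$
\rho\{d(x,w)\}=\psi(\langle x,w\rangle)
<\frac{\psi(\langle x,m_1\rangle)+\psi(\langle x,m_2\rangle)}2
\le\frac{\rho\{d(x,m_1)\}+\rho\{d(x,m_2)\}}2 .
$$
Integration gives $F(w)<\min F$, which is impossible.

For the last assertion, put $a=\pi/(2r)$. We have $\rho_c(t/a)=a^{-2}\rho_{ac}(t)$ for $c>0$, and the same identity holds for $\tilde\rho_c$. Now apply Lemma 3 with cutoff $ac$. ∎

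### B.3 Proof of Proposition 2

Let $m_1,m_2\in E$ be at distance $\ell>0$.

**Step I (Location).** There is a minimizing geodesic $\gamma:[0,\ell]\to M$ from $m_1$ to $m_2$ such that
$$
d(x,\gamma(t))<\min\Big\{\frac{\pi}{2\sqrt\Delta},\,r_{\rm inj}\Big\}\qquad\text{for all }x\in B_r(p_0),\ t\in[0,\ell]. \tag{3}
$$
If $r=\infty$, the bound is infinite and any minimizing geodesic will do. If $r<\infty$, it suffices to find $\gamma$ inside the closed ball, because $2r\le2r_1$.

Use the normalized metric for this purpose. If $d(p_0,m)>\pi/2$, Lemma 2 with $\lambda=1$ gives a point strictly closer than $m$ to every $x\in B$, so $m\notin E$. Thus $m_1$ and $m_2$ lie in the closed ball. If their distance is $\pi$, join them through $p_0$. If it is less than $\pi$, (1) with $x=p_0$ gives $\langle p_0,\gamma(t)\rangle\ge0$ along any minimizing geodesic between them. In both cases $\gamma$ stays in the closed ball.

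**Step II (Convexity).** Return to the original metric. Fix $x\in B_r(p_0)$ and put $u(t)=d(x,\gamma(t))$.

If $u(t_0)=0$ for some $t_0$, then $u(t)=|t-t_0|$. Otherwise, (3) and (H) with $\kappa=\max\{\Delta,0\}$ give $u''\ge0$, with equality only where $|u'|=1$. In either case $u$ is convex. Moreover, if $u$ is affine, then its slope is $\pm1$ and $x$ lies on the complete geodesic extending $\gamma$.

**Step III (Equality).** Put $z=\gamma(\ell/2)$. By Step II and the convexity of $\rho$,
$$
\rho\{d(x,z)\}\le\rho\Big\{\frac{u(0)+u(\ell)}2\Big\}\le\frac{\rho\{d(x,m_1)\}+\rho\{d(x,m_2)\}}2 . \tag{4}
$$
Integration gives $F(z)\le\min F<\infty$. Hence $z\in E$, and both inequalities in (4) are equalities for $P_X$-almost every $x$.

Since $\rho$ is strictly increasing, the first equality forces the convex function $u$ to be affine. By Step II, $x$ lies on the extension of $\gamma$, and $u(0)$ and $u(\ell)$ are the two numbers $d(x,z)\pm\ell/2$. The second equality forces $\rho$ to be affine between them. ∎

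### B.4 Proof of Theorem 2

By Theorem 1, $E$ is nonempty. We begin with Part (a).

**Case I ($\Delta>0$ and $c\ge\pi/\sqrt\Delta$).** Here $r_0=r_2$ is finite and $c\ge r_0$, so Proposition 1 applies.

**Case II (all other cases).** Here $r_0=r_1$, since $r_1=r_2$ when $\Delta\le0$. Suppose $E$ has two points, and apply Proposition 2. Then $P_X$ is concentrated on a geodesic, so (i) fails.

The loss $\rho_\infty$ is affine on no interval of positive length, so $c<\infty$. Every such interval on which $\rho_c$ is affine lies in $[c,\infty)$. Hence $d(X,z)\ge c+\ell/2$ almost surely, and (ii) fails with $m_0=z$ and $\epsilon=\ell/4$.

For Part (b), $\tilde\rho_c$ is strictly convex, so Proposition 2 gives uniqueness on balls of radius $r_1$. Proposition 1 gives the assertion for radius $r_2$. ∎

## Appendix C. Proof of Theorem 3

Minimizers exist by compactness. Sufficiency is Proposition 1 with $r=\pi/2$, and the thresholds come from Lemma 3. It remains to prove necessity.

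Assume uniqueness for all distributions supported in an open hemisphere. Fix $0<\alpha<\beta<\pi$, and put $\theta=(\alpha+\beta)/2$ and $b=(\beta-\alpha)/2$. For $0\le\epsilon<\pi-\theta$, let
$$x_\pm=(\cos b,\pm\sin b,0),\qquad y_\epsilon=(-\cos\epsilon,0,\sin\epsilon).$$
For $q\in[0,1]$, let $F_{\epsilon,q}$ be the expected loss when each of $x_\pm$ has mass $q/2$ and $y_\epsilon$ has mass $1-q$. It is jointly continuous in $\epsilon$, $q$ and its argument.

**Step I (Placing the minimizer).** For $\epsilon>0$, the three points have positive inner product with $(\sin(\epsilon/2),0,\cos(\epsilon/2))$. So $F_{\epsilon,q}$ has a unique minimizer $m_\epsilon(q)$. By uniqueness and compactness, this minimizer is continuous in $q$. By reflection symmetry, its second coordinate vanishes.

We have $m_\epsilon(0)=y_\epsilon$. We also have $m_\epsilon(1)=(1,0,0)$, since this is the point with second coordinate zero that is nearest to $x_\pm$. As $-\cos\epsilon<\cos\theta<1$, the first coordinate of $m_\epsilon(q)$ equals $\cos\theta$ for some $q=q_\epsilon$.

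Let $\epsilon\to0$ along a sequence for which $q_\epsilon$ and $m_\epsilon(q_\epsilon)$ converge. In the limit, a point $m=(\cos\theta,0,\pm\sin\theta)$ minimizes $F_{0,q}$ for some $q$. Here $q>0$, because the only minimizer of $F_{0,0}$ is $y_0\ne m$.

**Step II (Comparison).** The point $m'=(\cos\theta,\sin\theta,0)$ is at the same distance from $y_0$ as $m$ is. Furthermore,
$$d(x_+,m')=\alpha,\qquad d(x_-,m')=\beta,\qquad \cos d(x_\pm,m)=\cos\theta\cos b=\tfrac12(\cos\alpha+\cos\beta).$$
With $\psi=\rho\circ\arccos$, the inequality $F_{0,q}(m)\le F_{0,q}(m')$ therefore reduces to
$$\psi\Big(\frac{\cos\alpha+\cos\beta}2\Big)\le\frac{\psi(\cos\alpha)+\psi(\cos\beta)}2 .$$
Thus $\psi$ is midpoint convex on $(-1,1)$. Being continuous, it is convex on $[-1,1]$. ∎

## References

Afsari, B. (2011). Riemannian $L^p$ center of mass: existence, uniqueness, and convexity. *Proc. Amer. Math. Soc.* **139**, 655–673.

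Boukhateb, Y., Brunel, V.-E. and Stromme, A. J. (2026). Geometry and barycenters in large CAT($\kappa$) spaces. arXiv:2610.17909.

Bridson, M. R. and Haefliger, A. (1999). *Metric Spaces of Non-Positive Curvature*. Springer.

Hotz, T. and Huckemann, S. (2015). Intrinsic means on the circle: uniqueness, locus and asymptotics. *Ann. Inst. Statist. Math.* **67**, 177–193.

Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* **35**, 73–101.

Karcher, H. (1977). Riemannian center of mass and mollifier smoothing. *Comm. Pure Appl. Math.* **30**, 509–541.

Kendall, W. S. (1990). Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence. *Proc. London Math. Soc.* **61**, 371–406.

Lee, J. and Jung, S. (2024). Huber means on Riemannian manifolds. arXiv:2407.15764.

Lee, J. and Jung, S. (2025). General M-estimators of location on Riemannian manifolds: existence and uniqueness. arXiv:2508.16149.

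Lytchak, A. and Petrunin, A. (2020). Short retractions of CAT(1) spaces. arXiv:2002.09762.

Petersen, P. (2006). *Riemannian Geometry*, 2nd ed. Springer.

Schötz, C. (2025). Variance inequalities for transformed Fréchet means in Hadamard spaces. *Electron. J. Probab.*; arXiv:2310.13668.

Schötz, C. (2026). Weighted power Fréchet means in metric spaces with curvature bounded above. arXiv:2610.00501.

Yang, L. (2010). Riemannian median and its estimation. *LMS J. Comput. Math.* **13**, 461–479.

Yokota, T. (2016). Convex functions and barycenter on CAT(1)-spaces of small radii. *J. Math. Soc. Japan* **68**, 1297–1323.
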